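\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{a4wide}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[A short proof of the stability of sinusoidal Euler flows]{A short proof of the $L^p$ stability of sinusoidal Euler flows on a flat two-torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The least eigenfunctions of the negative Laplacian on a rectangular or square torus are stationary solutions of the incompressible Euler equations. Wang and Zuo proved that each of them is stable, up to translations, in the $L^p$ norm of the vorticity for every $1<p<+\infty$. In this paper, we give a short direct proof of their theorem, which also yields a H\"older estimate. The idea is to apply Arnold's energy-enstrophy inequality to a truncation of the vorticity. No rearrangement theory, compactness argument or auxiliary transport equation is needed.
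\end{abstract}

\maketitle

\section{Introduction and main result}

\subsection{The Euler equations on a flat torus}
Fix $\nu_1,\nu_2>0$ and let $\mathbb T^2=\mathbb R^2/(2\pi\nu_1\mathbb Z\times2\pi\nu_2\mathbb Z)$. We consider smooth solutions of the Euler equations
\begin{equation}\label{euler}
\begin{cases}
\partial_t\mathbf v+(\mathbf v\cdot\nabla)\mathbf v=-\nabla P,&\mathbf x=(x_1,x_2)\in\mathbb T^2,\ t>0,\\
\nabla\cdot\mathbf v=0,
\end{cases}
\end{equation}
and write $\omega_t=\operatorname{curl}\mathbf v(t,\cdot)$ for the scalar vorticity at time $t$.

Let $\av f$ be the average of $f$ over $\mathbb T^2$. We normalize the $L^q$ norms by $\|f\|_q=\av{|f|^q}^{1/q}$, so that they are nondecreasing in $q$. For $\mathbf k$ in the lattice $\Gamma=\nu_1^{-1}\mathbb Z\times\nu_2^{-1}\mathbb Z$, put $\hat f_{\mathbf k}=\av{fe^{-i\mathbf k\cdot\mathbf x}}$, and define the \emph{energy seminorm} by
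\[
\|f\|_*^2=\sum_{\mathbf k\in\Gamma\setminus\{\mathbf 0\}}\frac{|\hat f_{\mathbf k}|^2}{|\mathbf k|^2}.
\]
Since $\mathbf v$ is divergence-free, $\av{|\mathbf v|^2}=|\av{\mathbf v}|^2+\|\omega_t\|_*^2$. The classical conservation of momentum, of kinetic energy and of the distribution of vorticity (see \cite{MB,MP}) therefore gives, for all $t\geq0$:
\begin{itemize}
\item[(C1)] $\|\omega_t\|_*=\|\omega_0\|_*$;
\item[(C2)] $\av{F(\omega_t)}=\av{F(\omega_0)}$ for every continuous $F:\mathbb R\to\mathbb R$.
\end{itemize}
The invariants in (C2) are called \emph{Casimirs}.

\subsection{Sinusoidal flows and known stability results}
Let $\lambda_1<\lambda_2$ be the two smallest positive values of $|\mathbf k|^2$ on $\Gamma$. The eigenspace $\mathcal V$ of $-\Delta$ for the eigenvalue $\lambda_1$ is the union of the sets
\begin{equation}\label{orbit}
\mathcal V_{A,B}=\left\{A\sin\left(\frac{x_1}{\nu_1}+\alpha\right)+B\sin\left(\frac{x_2}{\nu_2}+\beta\right)\ \Big|\ \alpha,\beta\in\mathbb R\right\}
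\end{equation}
over the following pairs of \emph{amplitudes} $(A,B)$, which we call \emph{admissible}:
\begin{itemize}
\item[(i)] $A=0$ and $B\geq0$, if $\nu_1<\nu_2$;
\item[(ii)] $A\geq0$ and $B=0$, if $\nu_1>\nu_2$;
\item[(iii)] $A\geq0$ and $B\geq0$, if $\nu_1=\nu_2$.
\end{itemize}
Every element of $\mathcal V$ is the vorticity of a stationary sinusoidal flow, and each $\mathcal V_{A,B}$ consists of the translates of a single function.

Arnold's method \cite{A1,A2} shows that the space $\mathcal V$ is stable in $L^2$. On a square torus, Wirosoetisno and Shepherd \cite{WS} used higher-order Casimirs to control the two amplitudes separately, with bounds that depend on those Casimirs of the initial state. Wang and Zuo \cite[Theorem 1.4]{WZ} proved that $\mathcal V_{A,B}$ is stable in $L^p$ for every admissible pair and every $1<p<+\infty$. They maximize the energy over a class of rearrangements, obtain the compactness of maximizing sequences from Burton's theory \cite{B1}, and treat general perturbations by transporting a ``follower'' along the perturbed flow, as in \cite{B2}. Wang \cite{W} extended the theorem to tori of arbitrary shape. His version of the argument is shorter, but still rests on weak compactness, uniform convexity and two results of Burton on rearrangements.

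For $p=2$ there is a more elementary approach. Elgindi \cite{E} combined Arnold's estimate with a cut-off quartic Casimir to prove quantitative stability on the square torus, and Wang, Wang and Zhu \cite{WWZ} carried this over to all flat tori. These proofs start from the smallness of the perturbation in $L^2$. In \cite[Section 1.4]{W}, stability in $L^p$ is described as seemingly difficult to reach by the methods of \cite{E,WS}.

\subsection{Main result}
We show that a simple truncation makes the elementary approach work for every $p$. Write
\[
\dist_p(f,\mathcal V_{A,B})=\min_{v\in\mathcal V_{A,B}}\|f-v\|_p.
\]

\begin{theorem}\label{main}
Let $1<p<+\infty$ and let $(A,B)$ be admissible. Then $\mathcal V_{A,B}$ is nonlinearly stable in $L^p$: given $\varepsilon>0$, there is $\delta>0$ such that every smooth solution of \eqref{euler} satisfies
\begin{equation}\label{stab}
\dist_p(\omega_0,\mathcal V_{A,B})<\delta\quad\Longrightarrow\quad\dist_p(\omega_t,\mathcal V_{A,B})<\varepsilon\quad\forall\,t\geq0.
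\end{equation}
More precisely, there are $\delta_0,C>0$, depending only on $\nu_1,\nu_2,p,A,B$, such that $\dist_p(\omega_0,\mathcal V_{A,B})\leq\delta_0$ implies
\begin{equation}\label{rate}
\dist_p(\omega_t,\mathcal V_{A,B})\leq C\dist_p(\omega_0,\mathcal V_{A,B})^{\min\{1/8,\,1/p\}}\quad\forall\,t\geq0.
\end{equation}
\end{theorem}

\begin{remark}
In the cases (i)--(iii), assertion \eqref{stab} gives the three parts of \cite[Theorem 1.4]{WZ}. For $p\neq2$ we know of no earlier estimate of the type \eqref{rate}. We have not tried to optimize the exponent, and for $p=2$ better ones are found in \cite{E,WWZ}.
\end{remark}

\begin{remark}
The Euler equations enter only through (C1), three of the Casimirs in (C2), and continuity in time. Thus the proof applies without change to every curve $\omega\in C([0,+\infty);L^p(\mathbb T^2))$ along which $\|\omega_t\|_*$ and the distribution function of $\omega_t$ are constant. This includes the nonsmooth perturbations allowed in \cite{WZ,W}.
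\end{remark}

To explain the proof, note that a perturbation which is small in $L^p$ with $p<2$ can have arbitrarily large enstrophy, so that Arnold's inequality says nothing useful about $\omega_t$. We apply it instead to $\omega_t$ truncated at the levels $\pm(A+B)$. The energy of the truncation is not conserved. However, the $L^p$ norm of the discarded part is conserved and small, so this energy is nearly constant for all time. This observation replaces the variational problem, the compactness argument and the follower in \cite{WZ}.

Cutting off a Casimir is a familiar device, used in \cite{E,WWZ}; the difference here is that the cut-off is also made inside the energy. Our last step, which recovers the amplitudes from the second and fourth moments and continuity in time, follows the idea of \cite{WS,E}.

Section 2 contains two elementary lemmas. The truncation is carried out in Section 3, and Theorem \ref{main} is deduced in Section 4.

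\section{Preliminaries}

From now on $p$ and $(A,B)$ are fixed. The constants $C$, and those implied by $O(\cdot)$, depend only on $\nu_1,\nu_2,p,A,B$.

The orthogonal projection onto $\mathcal V$ is
\[
\Pi f=\sum_{|\mathbf k|^2=\lambda_1}\hat f_{\mathbf k}e^{i\mathbf k\cdot\mathbf x}.
\]
The sum has at most four terms, so $\|\Pi f\|_\infty\leq4\|f\|_1$. Part (ii) of the next lemma is Arnold's energy-enstrophy inequality. Note that $f$ is not assumed to have zero mean.

\begin{lemma}\label{energy}
\begin{itemize}
\item[(i)] For $f\in L^p(\mathbb T^2)$, we have $\|f\|_*\leq C\|f\|_p$.
\item[(ii)] For $f\in L^2(\mathbb T^2)$, we have
\[
\left(1-\frac{\lambda_1}{\lambda_2}\right)\|f-\Pi f\|_2^2\leq\|f\|_2^2-\lambda_1\|f\|_*^2,
\]
and both sides vanish if $f\in\mathcal V$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is the Sobolev embedding $L^p\subset H^{-1}$. To check it, we may assume $p<2$. Put $p'=p/(p-1)$ and $r=p/(2-p)>1$. By H\"older's inequality,
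\[
\|f\|_*^2\leq\Big(\sum_{\mathbf k\neq\mathbf 0}|\mathbf k|^{-2r}\Big)^{1/r}\Big(\sum_{\mathbf k}|\hat f_{\mathbf k}|^{p'}\Big)^{2/p'}.
\]
The first factor is finite, and the second is at most $\|f\|_p^2$ by the Hausdorff--Young inequality (see \cite[Chapter 8]{F}).

For (ii), Parseval's identity gives
\[
\|f\|_2^2-\lambda_1\|f\|_*^2=|\hat f_{\mathbf 0}|^2+\sum_{|\mathbf k|^2\geq\lambda_2}\left(1-\frac{\lambda_1}{|\mathbf k|^2}\right)|\hat f_{\mathbf k}|^2.
\]
The modes on the right are exactly those of $f-\Pi f$, and each has weight at least $1-\lambda_1/\lambda_2$.
\end{proof}

\begin{lemma}\label{moments}
If $v\in\mathcal V$ has amplitudes $(a,b)$, then
\[
a^2+b^2=2\av{v^2},\qquad(a^2-b^2)^2=12\av{v^2}^2-\tfrac{16}{3}\av{v^4}.
\]
\end{lemma}

\begin{proof}
The averages of $\sin,\sin^2,\sin^3,\sin^4$ over a period are $0,\frac12,0,\frac38$. Hence $\av{v^2}=\frac12(a^2+b^2)$ and $\av{v^4}=\frac38(a^4+4a^2b^2+b^4)$, and both identities follow.
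\end{proof}

\section{Truncation}

The following proposition says that the vorticity stays close to an element of $\mathcal V$ with almost the right second and fourth moments. Let $M=A+B$, and let
\[
T(s)=\max\{-M,\min\{s,M\}\}
\]
be the point of $[-M,M]$ nearest to $s$. The function $T$ is $1$-Lipschitz.

\begin{proposition}\label{trunc}
Let $\bar\omega\in\mathcal V_{A,B}$, and consider a smooth solution of \eqref{euler} with $\delta:=\|\omega_0-\bar\omega\|_p\leq1$. Put $u_t=T(\omega_t)$ and $v_t=\Pi u_t$. Then, for all $t\geq0$,
\begin{gather}
\|\omega_t-v_t\|_p\leq C\delta^{\min\{1/2,\,1/p\}},\label{close}\\
\av{v_t^m}=\av{\bar\omega^m}+O(\delta^{1/2}),\quad m=2,4.\label{mom}
\end{gather}
\end{proposition}

\begin{proof}
Since $\bar\omega$ takes its values in $[-M,M]$, we have pointwise
\[
|\omega_0-u_0|\leq|\omega_0-\bar\omega|,\qquad|u_0-\bar\omega|\leq|\omega_0-\bar\omega|.
\]
Hence (C2), with $F(s)=|s-T(s)|^p$ and with $F(s)=T(s)^m$, gives
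\begin{gather}
\|\omega_t-u_t\|_p=\|\omega_0-u_0\|_p\leq\delta,\label{tail}\\
\av{u_t^m}=\av{u_0^m}=\av{\bar\omega^m}+O(\delta),\quad m=2,4.\label{cas}
\end{gather}
By (C1), the triangle inequality, Lemma \ref{energy}(i) and \eqref{tail},
\begin{equation}\label{en}
\big|\|u_t\|_*-\|\bar\omega\|_*\big|\leq\|u_t-\omega_t\|_*+\|\omega_0-\bar\omega\|_*\leq C\delta.
\end{equation}
Now apply Lemma \ref{energy}(ii) to $u_t$. By \eqref{cas} and \eqref{en}, the right-hand side differs by $O(\delta)$ from its value at $\bar\omega$, which is zero. Thus
\begin{equation}\label{gap}
\|u_t-v_t\|_2^2\leq C\delta.
\end{equation}

Finally, $|u_t|\leq M$ and $|v_t|\leq4M$. So $|u_t^m-v_t^m|\leq C|u_t-v_t|$, and \eqref{mom} follows from \eqref{cas} and \eqref{gap}. Also, $\|u_t-v_t\|_p\leq\|u_t-v_t\|_2$ if $p\leq2$, while $\|u_t-v_t\|_p^p\leq(5M)^{p-2}\|u_t-v_t\|_2^2$ if $p>2$. Hence \eqref{close} follows from \eqref{tail} and \eqref{gap}.
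\end{proof}

\section{Proof of Theorem \ref{main}}

It remains to compare the amplitudes of $v_t$ with $(A,B)$. We treat the three shapes of the torus together.

\begin{proof}[Proof of Theorem \ref{main}]
It suffices to prove \eqref{rate}. Choose $\bar\omega\in\mathcal V_{A,B}$ nearest to $\omega_0$ in $L^p$, and suppose that $\delta:=\|\omega_0-\bar\omega\|_p\leq\delta_0$, where $\delta_0\leq1$ is fixed below. Let $v_t$ be as in Proposition \ref{trunc}, with amplitudes $(a_t,b_t)$. Each amplitude is twice the modulus of a Fourier coefficient of $v_t=\Pi T(\omega_t)$. Since $T$ is $1$-Lipschitz and $\Pi T(\bar\omega)=\bar\omega$, the amplitudes are continuous in $t$, and
\begin{equation}\label{init}
|a_0-A|\leq2\delta,\qquad|b_0-B|\leq2\delta.
\end{equation}
Put $d_t=a_t^2-b_t^2$ and $D=A^2-B^2$. By \eqref{mom} and Lemma \ref{moments},
\begin{equation}\label{amp}
a_t^2+b_t^2=A^2+B^2+O(\delta^{1/2}),\qquad d_t^2=D^2+O(\delta^{1/2}).
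\end{equation}

We claim that $d_tD\geq0$ for all $t\geq0$, provided $\delta_0$ is small. This is trivial if $D=0$. If $D\neq0$, take $\delta_0$ so small that \eqref{init} forces $d_0D>0$ and \eqref{amp} forces $d_t\neq0$ for all $t$. The claim then follows from the continuity of $d_t$.

We now use twice the inequality $|x-y|\leq|x^2-y^2|^{1/2}$, valid whenever $xy\geq0$. First, it gives $d_t=D+O(\delta^{1/4})$. Together with \eqref{amp}, this shows that $a_t^2=A^2+O(\delta^{1/4})$ and $b_t^2=B^2+O(\delta^{1/4})$. A second application gives
\[
|a_t-A|+|b_t-B|\leq C\delta^{1/8}.
\]
If we keep the phases of $v_t$ and change its amplitudes to $(A,B)$, we obtain an element of $\mathcal V_{A,B}$ within $C\delta^{1/8}$ of $v_t$ in the uniform norm. Combined with \eqref{close}, this proves \eqref{rate}.
\end{proof}

\end{document}
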